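\documentclass[11pt]{report}
\usepackage[a4paper,width=145mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}[chapter]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ass}{\mathrm{Ass}}
\newcommand{\Wr}{\mathrm{Wr}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\inl}{\mathrm{inl}}
\newcommand{\inr}{\mathrm{inr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\ret}{\mathsf{ret}}
\newcommand{\lift}{\mathsf{lift}}
\newcommand{\base}{\mathsf{base}}
\newcommand{\hoist}{\mathsf{hoist}}
\newcommand{\run}{\mathsf{run}}
\newcommand{\tell}{\mathsf{tell}}
\newcommand{\nil}{\mathsf{nil}}
\newcommand{\out}{\mathsf{out}}
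\newcommand{\Mon}{\mathsf{Mon}}
\newcommand{\bind}{\mathbin{>\!\!>\!\!=}}
\newcommand{\then}{\mathbin{>\!\!>}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{A Monad without a Monad Transformer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\chapter*{Abstract}

A \emph{monad transformer} adds the effects described by one monad to an
arbitrary second monad. Transformers are usually found by hand, one monad at
a time, and it has been an open question in functional programming whether
every monad that can be written as a pure program has one.

We give a counterexample, a monad structure on possibly empty trees with
binary and ternary nodes. In System~$F_\omega$ it has no transformer with a
\emph{hoist} operation, and in particular none given by a System~F type
expression that is positive in the argument monad. If arbitrary variance is
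allowed in such an expression, it has no transformer that receives a monad
morphism from it. The reason is that a transformer must put the arguments of
each operation in a linear order, whereas the operations of our monad contain
a Condorcet cycle.

Over sets we obtain an exact criterion. The monad of an operad with exactly
one nullary and one unary operation has a transformer with hoist if and only
if the operad is planar. Deciding this is NP-complete already for a simple
family of data types. The multiset, powerset and probability distribution
monads have no transformer with hoist.

\tableofcontents

\chapter{Introduction}

\section{Background and related work}

The question studied here comes from programming. We first describe it, and
then compare it with what is known about combining monads in category theory.

\subsection{Monad transformers}

Moggi~\cite{moggi} proposed to assemble the semantics of a language by adding
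one effect at a time, and Liang, Hudak and Jones~\cite{lhj} made this a
programming technique. A transformer for a monad $L$ assigns to each monad
$M$ a monad $TM$ and a monad morphism $\lift\colon M\to TM$, in such a way
that $T\Id\cong L$. For example, the state monad has the transformer
$TMX=S\to M(S\times X)$.

The usual transformers for readers, writers, state, exceptions, lists and
free monads are type expressions in which $M$ occurs positively. They
therefore have an operation $\hoist$, which turns a polymorphic function
$M\Rightarrow N$ into a polymorphic function $TM\Rightarrow TN$. Hoisting the
unit of $M$ gives a monad morphism $\base\colon L\to TM$, by which programs
written for $L$ can be reused. Hoisting is the basis of Jaskelioff's
\emph{functorial} transformers in System~$F_\omega$~\cite{jaskelioff}, and of
their categorical version due to Jaskelioff and Moggi~\cite{jm}.

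\subsection{The existence problem}

Pudl\'ak~\cite{pudlak} asked whether every monad that can be represented as a
data type has a transformer. Winitzki~\cite{winitzki} considers the same
problem, with a list of laws that includes hoisting, and constructs
transformers for many families of monads. To our knowledge no counterexample
had been proved. Showing that a particular candidate fails is not enough. For
instance, $M(\mathrm{List}\,X)$ is in general not a monad in the expected way,
and yet lists have the transformer $\mu Y.\,M(1+X\times Y)$.

\subsection{General constructions and no-go theorems}

The general results known so far point towards a positive answer. For
finitary monads on $\Set$, the coproduct $M\mapsto L+M$ is a transformer that
acts on monad morphisms~\cite{lg,hpp}. It is built with quotients, and it has
no evident action on other natural transformations. Maillard et
al.~\cite{maillard} derive transformers from monads written in a restricted
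metalanguage. Jiang, Xue and New~\cite{jxn} show that every relative monad
implemented in their call-by-push-value calculus extends to a transformer.

The known negative results concern particular ways of combining monads.
Distributive laws can fail to exist~\cite{vw,zm}, and so can coproducts and
tensor products of monads without rank~\cite{ambl,bgls}. Our results assume no
particular way of combining $L$ with $M$, and they apply to finitary monads.

\section{Chapter overview}

Chapter~\ref{ch-defs} defines transformers on $\Set$ and introduces the
counterexample, the \emph{Condorcet monad}.

In Chapter~\ref{ch-order} we hoist natural transformations that are not monad
morphisms, and so find out in which order a transformer performs the effects
of the arguments of an operation. This gives a necessary condition.
Chapter~\ref{ch-constr} proves it sufficient for unital operads by a
construction with graded algebras (Theorem~\ref{thm-char}).

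Chapter~\ref{ch-prog} contains the main result, Theorem~\ref{thm-prog}. It
states that the Condorcet monad has no definable transformer of any of the
following kinds:
\begin{itemize}
\item A type of System~$F_\omega$ with a $\hoist$ operation.
\item A type of System~F in which $M$ occurs positively. Here nothing is
assumed beyond the monad laws, $\lift$, and $T\Id\cong L$.
\item A type of System~F of any variance, with a monad morphism
$\base\colon L\to TM$.
\end{itemize}
The theorem says nothing about constructions that provide neither $\hoist$
nor $\base$, such as the usual continuation transformer.

Chapter~\ref{ch-appl} treats the decision problem and the monads of
probability and nondeterminism, and Chapter~\ref{ch-concl} concludes.

\section{Notation}

We write $\ret$ and $\bind$ for the unit and Kleisli extension of any monad,
and $m\then m'$ for $m\bind\lambda\_.\,m'$. The one-point set is $1=\{*\}$,
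and $[k,k']$ denotes case analysis on a sum. In a case analysis on $1+Z$ we
identify the first branch with its value. Products of monads are formed
componentwise.

For a monoid $W$, the writer monad is $\Wr_WA=W\times A$, and
$\tell\,w=(w,*)$. We identify $\Wr_W1$ with $W$. The multiplicative monoid
$\{1,0\}$ is denoted by $\BB$.

\chapter{Transformers and operads}
\label{ch-defs}

This chapter fixes the notion of transformer used over $\Set$ and the class
of monads for which we determine when one exists. Transformers written as
programs are defined separately in Chapter~\ref{ch-prog}.

\section{Monad transformers}

\begin{defn}
Let $L$ be a monad on $\Set$. A \textbf{transformer for $L$} consists of the
following data:
\begin{itemize}
\item A functor $T$ from finitary monads on $\Set$ to monads on $\Set$, the
morphisms being monad morphisms.
\item Monad morphisms $\lift\colon M\to TM$, natural in $M$.
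\item An isomorphism of monads $T\Id\cong L$, which we treat as an identity.
\end{itemize}
It is \textbf{hoistable} if the action of $T$ extends to all natural
transformations $\alpha\colon M\to N$ between finitary monads, giving natural
transformations $T\alpha\colon TM\to TN$ and preserving composition.
\end{defn}

The functorial transformers of~\cite{jm} are hoistable. They satisfy the
further law $T\alpha\circ\lift=\lift\circ\alpha$ for every natural
transformation $\alpha$, which we do not require.

We write $\base\colon L\to TM$ for the image under $T$ of the unit
$\Id\to M$. If $\beta$ is a monad morphism, then $T\beta$ commutes with
$\ret$, $\bind$, $\lift$ and $\base$.

\section{Unital operads}

\subsection{The definition}

For operads and their monads see~\cite{leinster}. A symmetric operad $O$ has
a set $O(X)$ of operations for each finite set $X$ of inputs, and its monad is
\[
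LA\quad=\quad\coprod_{n\ge0}O(n)\times_{S_n}A^n .
\]
Each element of $LA$ has an \emph{arity} $n$, which the maps $Lf$ preserve.
We regard $O(X)$ as the set of elements of $LX$ in which every $x\in X$
occurs exactly once. The operad $\Ass$ of monoids has as $\Ass(X)$ the set of
linear orders on $X$, composed lexicographically.

\begin{defn}
An operad $O$ is \textbf{unital} if $O(0)=\{\nil\}$ and $O(1)=\{\id\}$ are
singletons. It is \textbf{planar} if there is an operad morphism $O\to\Ass$.
\end{defn}

If $O$ is planar, the operations sent to the standard orders form a
non-symmetric operad $Q$. Every operation of $O$ is a permutation of an
operation of $Q$ in exactly one way, so that $LA=\coprod_nQ(n)\times A^n$.

Let $O$ be unital. The constant $\nil$ gives an element of every $LA$. For
any monad morphism $b\colon L\to K$ and any $k$ we have
\begin{equation}\label{eq-nil}
b(\nil)\bind k\quad=\quad b(\nil),
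\end{equation}
because $\nil$ comes from $L\emptyset$ and there is only one function from
$\emptyset$ to a given set. For $o\in O(X)$ and $Y\subseteq X$, let
$o|_Y\in O(Y)$ be obtained by substituting $\nil$ for the inputs outside $Y$.

\begin{lem}\label{lem-orders}
Let $O$ be unital. Suppose that every $o\in O(X)$ is given a linear order
$\omega(o)$ on $X$, compatibly with bijections, such that
$\omega(o|_Y)=\omega(o)|_Y$ for all $Y\subseteq X$. Then $O$ is planar.
\end{lem}
\begin{proof}
We check that $\omega$ preserves composition. Let $x$ and $y$ be distinct
inputs of $o'=o(o_1,\dots,o_n)$, belonging to $o_i$ and $o_j$ respectively.
If $i\ne j$, then by unitality $o'|_{\{x,y\}}$ is $o|_{\{i,j\}}$ with its
inputs renamed. If $i=j$, then $o'|_{\{x,y\}}=o_i|_{\{x,y\}}$, since
$o|_{\{i\}}=\id$. So $\omega(o')$ compares $x$ and $y$ by $\omega(o)$ in the
first case and by $\omega(o_i)$ in the second. This is the lexicographic
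order.
\end{proof}

\subsection{An example: the Condorcet monad}

\begin{defn}
The \textbf{Condorcet monad} is the free-algebra monad of the theory with a
constant $\nil$, a binary operation $p$, a ternary operation $t$, and the
equations
\begin{gather*}
p(\nil,x)=x=p(x,\nil),\\
t(x,y,\nil)=p(x,y),\qquad t(\nil,y,z)=p(y,z),\qquad t(x,\nil,z)=p(z,x).
\end{gather*}
\end{defn}

It is an ordinary algebraic data type, as Proposition~\ref{prop-family} will
show. In Haskell notation:
\begin{verbatim}
data Tree a = Leaf a | Two (Tree a) (Tree a)
            | Three (Tree a) (Tree a) (Tree a)
type L a = Maybe (Tree a)

p Nothing v         = v
p u Nothing         = u
p (Just u) (Just v) = Just (Two u v)

t u v Nothing                = p u v
t Nothing v w                = p v w
t u Nothing w                = p w u
t (Just u) (Just v) (Just w) = Just (Three u v w)

ret a           = Just (Leaf a)
bind Nothing  k = Nothing
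bind (Just s) k = go s where
  go (Leaf a)      = k a
  go (Two u v)     = p (go u) (go v)
  go (Three u v w) = t (go u) (go v) (go w)
\end{verbatim}

It costs nothing to treat a family of such monads. Let $V$ be a finite set of
Boolean variables and $\Gamma$ a finite set of triples of literals. Take a
constant $\nil$, a binary operation $p_v$ with two-sided unit $\nil$ for each
$v\in V$, and put $p_{\neg v}(x,y)=p_v(y,x)$. For each
$c=(c_1,c_2,c_3)\in\Gamma$ take a ternary operation $t_c$ with
\begin{equation}\label{eq-tc}
\begin{gathered}
t_c(x,y,\nil)=p_{c_1}(x,y),\qquad t_c(\nil,y,z)=p_{c_2}(y,z),\\
t_c(x,\nil,z)=p_{c_3}(z,x).
\end{gathered}
\end{equation}
In each equation every variable occurs exactly once on each side, so these
data present an operad $O_\Gamma$. Let $L_\Gamma$ be its monad. The Condorcet
monad is the case $V=\{v\}$, $\Gamma=\{(v,v,v)\}$.

\begin{prop}\label{prop-family}
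The set $L_\Gamma A$ consists of $\nil$ and the finite ordered trees with
leaves labelled in $A$, binary nodes labelled in $V$, and ternary nodes
labelled in $\Gamma$. In particular $O_\Gamma$ is unital. It is planar if and
only if some truth assignment gives each triple of $\Gamma$ both a true and a
false literal. Thus the operad of the Condorcet monad is not planar.
\end{prop}
\begin{proof}
On the set described, let an operation form a new node if none of its
arguments is $\nil$, and otherwise compute it by the equations. If two
arguments of $t_c$ are $\nil$, every applicable equation
in~\eqref{eq-tc} returns the remaining argument. So the operations are well
defined and satisfy the equations. A function from $A$ to an algebra extends
to a homomorphism by evaluating trees, and the extension is unique. Hence
this is the free algebra.

A morphism $O_\Gamma\to\Ass$ is a choice of linear orders for the generators
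that respects the equations. The unit laws impose no condition. Call $v$ true
if $p_v(x,y)$ is given the order $x<y$. Then~\eqref{eq-tc} asks for a linear
order on $\{x,y,z\}$ in which the statements $x<y$, $y<z$ and $z<x$ have the
truth values of $c_1$, $c_2$ and $c_3$. The six linear orders realize exactly
the six non-constant triples of truth values.
\end{proof}

\section*{Notes}

The distinction between transformers that act on monad morphisms and those
that act on all natural transformations is taken from~\cite{jaskelioff,jm}.
The example is named after Condorcet's voting paradox, in which three
pairwise preferences cannot be merged into one ranking.

\chapter{Observing the order of effects}
\label{ch-order}

Suppose that each argument of an operation of $L$ writes its own name to a
log and then behaves as $\nil$. We would like to read the resulting log. A
transformer offers no direct way to do so, but it lets us hoist natural
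transformations $M\to\Id$. We shall use one that passes the final log to the
computation as its input.

\section{The test monads}

For a finite monoid $W$, let $M_W$ be the product of $\Wr_W$ with the reader
monad $(-)^W$. Thus $M_WA=W\times A\times A^W$, with
\[
\ret\,a=(1,a,\lambda c.\,a),\qquad
(w,a,f)\bind k=\bigl(w\cdot(ka)_1,\ (ka)_2,\ \lambda c.\,(k(fc))_3\,c\bigr),
\]
where subscripts denote components. Put
\[
\alpha(w,a,f)=f(w),\qquad \tell\,w=(w,*,\lambda c.\,*),\qquad
\pi=(1,\inl\,*,\inr)\in M_W(1+W).
\]
The natural transformation $\alpha\colon M_W\to\Id$ is in general not a monad
morphism.

\begin{lem}\label{lem-P}
Let $PA\subseteq M_\BB A$ consist of the elements $\ret\,a$ and all triples
with first component $0$. Then $P$ is a submonad, and on $P$ the
transformation $\alpha$ agrees with the monad morphism $\ev(w,a,f)=f(0)$.
Moreover
\[
\pi\bind[\,\tell\,0\then\ret(\inl\,*),\ \ret\circ\inr\,]\quad=\quad\pi_0,
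\]
where $\pi_0=(0,\inl\,*,\inr)$ lies in $P(1+\BB)$ and $\ev\,\pi_0=\inr\,0$.
\end{lem}
\begin{proof}
We have $\ret\,a\bind k=ka$, and a first component $0$ is preserved by
$(-)\bind k$. So $P$ is a submonad. The other assertions follow by inserting
the definitions.
\end{proof}

\section{The observation maps}

Fix a hoistable transformer $T$ for an arbitrary monad $L$. By an
\emph{augmented monad} we mean a finitary monad $N$ with $N1$ finite,
together with a monad morphism $\varepsilon\colon N\to\Id$. Morphisms of
augmented monads are monad morphisms that commute with $\varepsilon$. For $W$
finite, $\Wr_W$ is augmented by the projection.

\begin{prop}\label{prop-obs}
There are functions $s_N\colon TN1\to L(N1)$, one for each augmented monad
$N$, with the following properties:
\begin{description}
\item[(S1)] $s_{N'}\circ T\varphi=L(\varphi_1)\circ s_N$ for every morphism
$\varphi\colon N\to N'$ of augmented monads.
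\item[(S2)] $s_N(\lift\,n\then\base\,l)=\ret\,n$ for all $l\in L1$ and all
$n\in N1$ such that $n\then n=n$.
\end{description}
\end{prop}
\begin{proof}
Let $Z$ be a finite set and $h\colon N1\to Z$ a function. Let
$N^ZA=NA\times A^Z$ be the product monad, and write $|n|\in N1$ for the image
of $n\in NA$. Define
\begin{align*}
\iota&\colon N\to N^Z, & \iota(n)&=(n,\ \lambda z.\,\varepsilon n),\\
\alpha_h&\colon N^Z\to\Id, & \alpha_h(n,f)&=f(h|n|).
\end{align*}
The first is a monad morphism and the second is a natural transformation. Let
$\pi_Z=(\ret(\inl\,*),\inr)\in N^Z(1+Z)$ and $z_h=h(\ret\,*)$. For
$e\in TN1$ put
\begin{align*}
E_h(e)&=\lift\,\pi_Z\bind[\,T\iota(e)\then\ret\,z_h,\ \ret\,]
 &&\in\ TN^ZZ,\\
s_h(e)&=T\alpha_h(E_h(e)) &&\in\ LZ .
\end{align*}
We define $s_N=s_{\id}$, with $Z=N1$.

A function $g\colon Z\to Z'$ gives a monad morphism $g^*\colon N^{Z'}\to N^Z$,
$(n,f)\mapsto(n,f\circ g)$. It satisfies
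\[
g^*\circ\iota=\iota,\qquad \alpha_h\circ g^*=\alpha_{gh},\qquad
g^*\pi_{Z'}=\pi_Z\bind\ret\circ(1+g).
\]
Hence $Tg^*(E_{gh}(e))=E_h(e)\bind\ret\circ g$, which is the image of
$E_h(e)$ under $(TN^Z)g$. Since $T\alpha_h$ is natural, we obtain
\begin{equation}\label{eq-s1}
s_{gh}=Lg\circ s_h .
\end{equation}
Next let $\varphi\colon N\to N'$ be a morphism of augmented monads and
$h'\colon N'1\to Z$. The monad morphism
$\varphi\times\id\colon N^Z\to N'^Z$ preserves $\pi_Z$, and satisfies
$(\varphi\times\id)\circ\iota=\iota\circ\varphi$ and
$\alpha_{h'}\circ(\varphi\times\id)=\alpha_{h'\varphi_1}$. Therefore
\begin{equation}\label{eq-s2}
s_{h'}\circ T\varphi=s_{h'\varphi_1}.
\end{equation}
Taking $h'=\id$ in~\eqref{eq-s2} and using~\eqref{eq-s1} gives (S1).

For (S2), an idempotent $n$ determines a morphism of augmented monads
$\Wr_\BB\to N$, by $(1,a)\mapsto\ret\,a$ and $(0,a)\mapsto n\then\ret\,a$. By
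(S1) we may assume that $N=\Wr_\BB$ and $n=\tell\,0$. Then $N^Z=M_\BB$,
$\alpha_{\id}=\alpha$ and $\pi_Z=\pi$. Since $\lift$ is a monad morphism,
Lemma~\ref{lem-P} gives
\[
E_{\id}(\lift\,n\then\base\,l)\quad=\quad
\lift\,\pi_0\bind[\,\base\,l\then\ret\,1,\ \ret\,].
\]
The right hand side is the image of the element of $TP\BB$ given by the same
expression. The restriction of $\alpha$ to $P$ is the monad morphism $\ev$,
so applying $T\alpha$ yields
\[
\ret(\inr\,0)\bind[\,l\then\ret\,1,\ \ret\,]\quad=\quad\ret\,0 .\qedhere
\]
\end{proof}

\section{Readings and planarity}

From now until the end of the chapter, $L$ is the monad of a unital operad
$O$. We isolate the consequence of Proposition~\ref{prop-obs} that we need,
because Chapter~\ref{ch-prog} will derive it by another route.

\begin{defn}
A \textbf{reading} of $L$ is a family of functions $F_W\colon LW\to LW$, one
for each finite monoid $W$, subject to the following axioms:
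\begin{description}
\item[(R1)] $L\varphi\circ F_W=F_{W'}\circ L\varphi$ for every monoid
homomorphism $\varphi\colon W\to W'$.
\item[(R2)] $F_W(l)=F_W(l\bind\delta)$, where $\delta(1)=\nil$ and
$\delta(w)=\ret\,w$ for $w\ne1$.
\item[(R3)] $F_\BB(\ret\,0)=\ret\,0$.
\end{description}
\end{defn}

\begin{prop}\label{prop-reading}
If $L$ has a hoistable transformer, then it has a reading.
\end{prop}
\begin{proof}
Define $x\colon W\to T\Wr_W1$ by $x(w)=\lift(\tell\,w)\then\base\,\nil$, and
put
\[
F_W(l)\quad=\quad s_{\Wr_W}(\base\,l\bind x).
\]
Then (R1) follows from (S1), and (R3) from (S2). Since $\tell\,1=\ret\,*$, we
have $x(1)=\base\,\nil$. So by~\eqref{eq-nil} the equation
$\base(\delta w)\bind x=x(w)$ holds for $w=1$, as it does for $w\neq1$. Thus
\begin{equation}\label{eq-delete}
\base(l\bind\delta)\bind x\quad=\quad\base\,l\bind x,
\end{equation}
which gives (R2).
\end{proof}

\begin{prop}\label{prop-planar}
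If $L$ has a reading, then $O$ is planar.
\end{prop}
\begin{proof}
For a finite set $X$, let $W_X$ be the monoid of repetition-free words over
$X$. Two words are multiplied by concatenating them and keeping the first
occurrence of each letter. For $Y\subseteq X$, erasing the letters outside
$Y$ is a homomorphism $r_Y\colon W_X\to W_Y$. Regard $o\in O(X)$ as an element
of $LW_X$ through $X\subseteq W_X$. Then $(Lr_Y\,o)\bind\delta=o|_Y$, so (R1)
and (R2) give
\begin{equation}\label{eq-restrict}
Lr_Y\bigl(F_{W_X}(o)\bigr)\quad=\quad F_{W_Y}(o|_Y).
\end{equation}

Suppose that $X$ is nonempty and take $Y=\{x\}$. Then $o|_Y=\ret\,x$, and
$W_Y\cong\BB$ with $x$ corresponding to $0$. By (R1) and (R3) the right hand
side of~\eqref{eq-restrict} is $\ret\,x$. Consequently $F_{W_X}(o)$ has arity
one, so it equals $\ret\,\omega(o)$ for a unique word $\omega(o)$, and this
word contains $x$. As $x$ was arbitrary, $\omega(o)$ is a linear order on $X$.
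For $X$ empty, take the empty order. These orders are compatible with
bijections by (R1) and with restrictions by~\eqref{eq-restrict}, so
Lemma~\ref{lem-orders} applies.
\end{proof}

\section*{Notes}

Pushing one generic element along several maps until naturality gives a
contradiction is the method of Plotkin's proof that probability and
nondeterminism admit no distributive law, reported in~\cite{vw} and
generalized in~\cite{zm}. There the natural map is the distributive law
itself. Here it first has to be extracted from the transformer. The monoid
$W_X$ is the classical free left regular band.

\chapter{The transformer of a planar operad}
\label{ch-constr}

Let $Q$ be any non-symmetric operad, and let $LX=\coprod_nQ(n)\times X^n$ be
its monad. An element of $TMX$ will be a computation that emits elements of
$X$ one at a time, with effects from $M$ in between, and ends by naming an
operation of $Q$. The arity of that operation must equal the number of
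elements emitted, and we record this number in a grading.

\section{Graded algebras}

Fix a finitary monad $M$.

\begin{defn}
A \textbf{graded $X$-algebra} $A$ consists of the following data:
\begin{itemize}
\item An Eilenberg--Moore $M$-algebra $a_n\colon MA_n\to A_n$ for each
$n\ge0$.
\item A function $\out_x\colon A_{n+1}\to A_n$ for each $x\in X$ and $n\ge0$.
\end{itemize}
An \textbf{$X$-consumer} $(A,\kappa)$ has in addition functions
$\kappa\colon Q(n)\to A_n$. Homomorphisms are families of functions that
preserve all the structure. The \textbf{shift} $A[m]$ is the graded algebra
with $A[m]_n=A_{m+n}$.
\end{defn}

Let $P^X$ be the initial algebra of the finitary endofunctor
\[
(HA)_n\quad=\quad M\bigl(Q(n)+X\times A_{n+1}\bigr)
\]
of $\Set^{\mathbb N}$. It is a consumer, with the free $M$-algebra structures,
$\kappa(s)=\ret(\inl\,s)$ and $\out_x(u)=\ret(\inr(x,u))$. A family of
functions $f_n\colon P^X_n\to A_n$ is a homomorphism of consumers exactly when
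\[
f_n\quad=\quad a_n\circ M[\,\kappa,\ (x,u)\mapsto\out_x(f_{n+1}u)\,].
\]
This says that $f$ is a homomorphism of $H$-algebras, so $P^X$ is the initial
consumer.

\begin{defn}
Put $TMX=P^X_0$. For $u\in TMX$, let $\sem u(A,\kappa)\in A_0$ be the image
of $u$ under the unique homomorphism to the consumer $(A,\kappa)$.
\end{defn}

Homomorphisms of consumers preserve the values $\sem u$, and these values
determine $u$.

\section{The monad structure}

Let $\bar Q=\coprod_nQ(n)$. For a tuple $q\in\bar Q^n$, write $\norm q$ for
the sum of the arities of its entries. For $r\in\bar Q^{\norm q}$, write
$q\circ r\in\bar Q^n$ for the blockwise operadic composite. Thus
$\norm{q\circ r}=\norm r$.

\begin{defn}
Let $k\colon X\to TMY$, and let $B$ be a graded $Y$-algebra. The graded
$X$-algebra $k^*B$ is given by the product $M$-algebras
\[
(k^*B)_n\quad=\quad\prod_{q\in\bar Q^n}B_{\norm q},
\]
together with
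\[
\out_x(\phi)(q)\quad=\quad
\sem{kx}\bigl(B[\norm q],\ s\mapsto\phi(q,s)\bigr).
\]
If $(B,\kappa)$ is a consumer, put $(k^*\kappa)(s)(q)=\kappa(s\circ q)$.
\end{defn}

This construction is functorial in $B$, and $(k^*B)_0=B_0$. We may therefore
define $\ret\,x\in TMX$ and $u\bind k\in TMY$ by
\[
\sem{\ret\,x}(A,\kappa)=\out_x(\kappa(\id)),\qquad
\sem{u\bind k}(B,\kappa)=\sem u(k^*B,k^*\kappa).
\]
Indeed, these formulas define the elements when read in the initial consumer,
and by functoriality they then hold in every consumer.

\begin{prop}
With these operations $TM$ is a monad.
\end{prop}
\begin{proof}
The left unit law holds because
\[
\sem{\ret\,x\bind k}(B,\kappa)
=\sem{kx}\bigl(B,\ s\mapsto\kappa(\id\circ s)\bigr)=\sem{kx}(B,\kappa).
\]

Let $f\colon X\to Y$ and $k=\ret\circ f$. Then
$\out_x(\phi)(q)=\out_{fx}(\phi(q,\id))$ in $k^*B$. So
$\phi\mapsto\phi(\id,\dots,\id)$ is a homomorphism from $(k^*B,k^*\kappa)$ to
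the $X$-consumer $(B,\kappa)$ in which $x$ acts as $\out_{fx}$. It is the
identity in degree $0$. Hence $u\bind\ret\circ f$ is obtained from $u$ by
relabelling along $f$. For $f=\id$ this is the right unit law.

For associativity, let $k\colon X\to TMY$ and $l\colon Y\to TMZ$, put
$jx=kx\bind l$, and let $(C,\kappa)$ be a $Z$-consumer. Define
$G\colon j^*C\to k^*l^*C$ by
\[
G(\phi)(q)(r)\quad=\quad\phi(q\circ r).
\]
Its components are $M$-algebra homomorphisms, and it sends $j^*\kappa$ to
$k^*l^*\kappa$ by associativity in $Q$. To see that it preserves $\out_x$, fix
$q$ and $r\in\bar Q^{\norm q}$. By the definition of $l^*$, the map
$\psi\mapsto\psi(r,-)$ is a homomorphism
$(l^*C)[\norm q]\to l^*(C[\norm r])$ of graded $Y$-algebras. Using it in the
second step, we get
\begin{align*}
\out_x(G\phi)(q)(r)
&=\sem{kx}\bigl((l^*C)[\norm q],\ s\mapsto G\phi(q,s)\bigr)(r)\\
&=\sem{kx}\bigl(l^*(C[\norm r]),\
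   s\mapsto(r'\mapsto\phi(q\circ r,\,s\circ r'))\bigr)\\
&=\sem{jx}\bigl(C[\norm r],\ s'\mapsto\phi(q\circ r,\,s')\bigr)\\
&=G(\out_x\phi)(q)(r).
\end{align*}
So $G$ is a homomorphism of consumers. It is the identity in degree $0$, and
therefore $u\bind j=(u\bind k)\bind l$.
\end{proof}

\section{Lifting and hoisting}

\begin{prop}\label{prop-constr}
$T$ is a hoistable transformer for $L$. Moreover there are functions
$\mathsf{first}\colon TMX\to M(Q(0)+X)$ with
$\mathsf{first}\circ\lift=M\inr$.
\end{prop}
\begin{proof}
Let $a$ denote the $M$-algebra structure of $TMX$, and put
$\lift\,m=a(M(\ret)\,m)$. The map $(-)\bind k$ is an $M$-algebra
homomorphism, so $\lift\,m\bind k=a(M(k)\,m)$. The Eilenberg--Moore laws now
say that $\lift$ is a monad morphism. Under the identification
$TMX=M(Q(0)+X\times P^X_1)$ we have $\lift=M(x\mapsto\inr(x,\kappa(\id)))$,
and $\mathsf{first}$ is obtained by projecting away $P^X_1$.

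The endofunctor $H$ depends functorially on $X$ and on the underlying functor
of $M$, and hence so does its initial algebra. This defines $T\alpha$ for
every natural transformation $\alpha$, naturally in $X$ and compatibly with
identities and composition.

Let $\beta\colon M\to N$ be a monad morphism. Every consumer for $N$ is a
consumer for $M$ by restriction, and the map of initial algebras induced by
$\beta$ is a homomorphism of consumers for $M$. So $\sem{T\beta\,u}$ and
$\sem u$ agree on consumers for $N$. It follows that $(T\beta\circ k)^*B$
restricts to $k^*B$. The defining formulas then show that $T\beta$ preserves
$\ret$, $\bind$ and $\lift$.

Finally let $M=\Id$. Then $P^X_n=\coprod_iQ(n+i)\times X^i$, so $T\Id X=LX$,
and
\[
\sem{(s;x_1,\dots,x_n)}(A,\kappa)\quad=\quad
\out_{x_1}\cdots\out_{x_n}\kappa(s).
\]
Suppose that $kx_i=(q_i;v_i)$ with $v_i$ a word over $Y$, and write
$\out_{v_i}$ for the corresponding composite. In $k^*B$ we have
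$\out_{x_i}(\phi)(q)=\out_{v_i}\phi(q,q_i)$. Hence
$(s;x_1,\dots,x_n)\bind k=(s\circ(q_1,\dots,q_n);v_1\cdots v_n)$, which is the
Kleisli extension of $L$.
\end{proof}

Propositions~\ref{prop-reading}, \ref{prop-planar} and~\ref{prop-constr}
together give the criterion.

\begin{thm}\label{thm-char}
The monad of a unital operad has a hoistable transformer if and only if the
operad is planar. In particular the Condorcet monad has no hoistable
transformer.
\end{thm}

\section*{Notes}

When every $Q(n)$ is a singleton, $T$ is the familiar list transformer
$\mu Y.\,M(1+X\times Y)$. The universal property of $P^X$ is a graded form of
that of the resumption monad~\cite{hpp}. Families of algebras on which the
grades act by shifting are the form that the Eilenberg--Moore construction
takes for graded monads in the work of Fujii, Katsumata and
Melli\`es~\cite{fkm,fujii}. Our graded algebras are a variant in which the
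operations lower the degree.

\chapter{Transformers written as programs}
\label{ch-prog}

A polymorphic program need not have a meaning in $\Set$, so
Theorem~\ref{thm-char} does not yet answer the question about programs. We
now derive a reading from a program, with parametricity in the place of
functoriality.

\section{The language}

We work in System~$F_\omega$ with finite products, finite sums, and
first-order inductive data types such as \texttt{Tree}, with their folds. Two
closed terms $u,v\colon A$ are \emph{equal} if they are contextually
equivalent, that is, if $fu$ and $fv$ have the same normal form for every
closed $f\colon A\to1+1$. Terms that are equal in any model distinguishing
the two Booleans are equal in this sense. Equality includes
$\beta\eta$-conversion, where $\eta$ for a data type says that folding its
constructors is the identity.

Let $|A|$ be the set of closed terms of type $A$ up to equality. The
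operation $|{-}|$ preserves finite products, finite sums and the data type
constructors. Also $|Z\to A|=|A|^Z$ for a finite set $Z$, represented as
$1+\dots+1$.

A \emph{relation} between closed types $A$ and $A'$ is a subset of
$|A|\times|A'|$. A relation between closed constructors $K$ and $K'$ of higher
kind sends each relation between arguments $A$ and $A'$ to a relation between
$KA$ and $K'A'$. Given relations for its free variables, each type $\tau$
determines a relation $\sem\tau$ as follows. Functions are related if they
send related arguments to related results. Polymorphic terms are related if
their instances are related for every relation of the appropriate kind.
Products, sums and data types are treated constructor by constructor, and
type abstraction and application by abstraction and application. We use the
following standard result, proved by induction on typing derivations; see
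\cite{reynolds}, and \cite{vyw,bjp} for higher kinds and data types.

\medskip\noindent\textbf{The abstraction theorem.}
\emph{Every closed term $u\colon A$ satisfies $(u,u)\in\sem A$.}
\medskip

Applied to the terms $f\colon A\to1+1$, it shows that $\sem A$ is the equality
relation on $|A|$ for every closed type $A$.

Write $M\Rightarrow N$ for $\forall A.\,MA\to NA$, and $\Mon\,M$ for the type
of pairs of polymorphic terms $(\ret,\bind)$ for $M$. The laws of monads and
of monad morphisms are required only for closed types and closed terms. The
\emph{test monads} are $\Id$ and the monads $M_W$ for finite monoids $W$. They
are definable, and they satisfy the monad laws by $\beta\eta$-conversion.

\section{Statement of the theorem}

Let $L$ be the Condorcet monad, or any $L_\Gamma$ with $O_\Gamma$ not planar.

\begin{defn}
A \textbf{definable transformer for $L$} is a closed constructor
$T\colon(*\to*)\to*\to*$ together with closed terms
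\[
\mathsf{mon}\colon\forall M.\ \Mon\,M\to\Mon(TM),\qquad
\lift\colon\forall M.\ \Mon\,M\to(M\Rightarrow TM),
\]
and a definable isomorphism of monads $T\Id\cong L$. We require that $TM$ be a
monad and $\lift$ a monad morphism whenever $M$ is a test monad.

We call $T$ a \textbf{System~F type} if $T=\lambda M.\lambda A.\,\tau$, where
$\tau$ is built from type variables of kind $*$ using $M(-)$, function types,
finite products, finite sums, data types, and quantifiers of kind $*$.
\end{defn}

Any transformer that is lawful for all monads satisfies this definition.
System~F types include the usual encodings of existential, inductive and
coinductive types involving $M$. We suppress arguments of type $\Mon\,M$ and
the isomorphism $T\Id\cong L$ from the notation.

\begin{thm}\label{thm-prog}
No definable transformer for $L$ has any of the following properties:
\begin{enumerate}
\item[(a)] There is a closed term
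\[
\hoist\colon\forall M\,N.\ \Mon\,M\to\Mon\,N\to
(M\Rightarrow N)\to(TM\Rightarrow TN)
\]
with $\hoist\,\id=\id$ at every test monad.
\item[(b)] $T$ is a System~F type in which $M$ occurs only positively.
\item[(c)] $T$ is a System~F type, and there is a closed term
\[
\base\colon\forall M.\ \Mon\,M\to(L\Rightarrow TM)
\]
that is a monad morphism at every test monad.
\end{enumerate}
\end{thm}

\section{Reducing the three cases to one}

\begin{lem}\label{lem-reduce}
In each of the three cases there are a term $\base$ as in (c) and a closed
term
\[
\run\colon\forall M.\ \Mon\,M\to(M\Rightarrow\Id)\to(TM\Rightarrow L)
\]
such that $\run\,\id\,(\ret\,c)=\ret\,c$ when $M=\Id$.
\end{lem}
\begin{proof}
Suppose first that $T$ is a System~F type. Given variables
$\theta\colon M\Rightarrow N$ and $\theta'\colon N\Rightarrow M$, define terms
$f_\tau\colon\tau[M]\to\tau[N]$ and $b_\tau\colon\tau[N]\to\tau[M]$ by
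induction on $\tau$. They are identities at type variables. They act
componentwise at products, sums and data types, and instancewise at
quantifiers. The remaining clauses are
\[
f_{\sigma\to\sigma'}(g)=f_{\sigma'}\circ g\circ b_\sigma,\qquad
f_{M\sigma}(m)=\theta(m\bind\ret\circ f_\sigma),
\]
and symmetrically for $b$. If $M=N$ is a test monad and $\theta=\theta'=\id$,
all these terms are $\beta\eta$-equal to identities. In case~(c), let
$\run\,\theta$ be $f_\tau$ with $N=\Id$ and $\theta'=\ret$. In case~(b),
$f_\tau$ does not contain $\theta'$, so it provides $\hoist$ and we are in
case~(a).

In case~(a), put $\run=\hoist$ with $N=\Id$, and let $\base$ be
$\hoist\,\ret\colon T\Id\Rightarrow TM$. We must show that $\base$ is a monad
morphism for a test monad $M$. Define a relation $\mathcal E$ between $\Id$
and $M$ by
\[
\mathcal E(R)\quad=\quad\{(a,\ret\,a')\mid(a,a')\in R\}.
\]
By the left unit law, it relates the monad operations of $\Id$ and $M$. We
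claim that $\sem T\,\mathcal E\,\sem A$ is the graph of $\base$ for every
closed $A$.

Apply the abstraction theorem to $\hoist$, with $\sem\Id$ for its source and
$\mathcal E$ for its target. The arguments $\id\colon\Id\Rightarrow\Id$ and
$\ret\colon\Id\Rightarrow M$ are related. So every $u\in|T\Id A|$ gives a pair
\[
(\hoist\,\id\,u,\ \hoist\,\ret\,u)=(u,\base\,u)
\quad\in\quad\sem T\,\mathcal E\,\sem A .
\]
Now take $\mathcal E$ for the source and $\sem M$ for the target. The
arguments $\ret\colon\Id\Rightarrow M$ and $\id\colon M\Rightarrow M$ are
related, by the abstraction theorem for $\ret$. So
$(u,v)\in\sem T\,\mathcal E\,\sem A$ implies $(\base\,u,v)\in\sem{TMA}$, that
is, $\base\,u=v$. This proves the claim.

By the abstraction theorem for $\mathsf{mon}$, the monad operations of $T\Id$
and $TM$ are related by $\sem T\,\mathcal E$. In view of the claim, this says
that $\base$ preserves them.
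\end{proof}

\section{The reading of a program}

\begin{proof}[Proof of Theorem~\ref{thm-prog}]
Take $\base$ and $\run$ from Lemma~\ref{lem-reduce}. In a context with
variables $M\colon *\to*$ and $C\colon *$, monad operations for $M$, and
\[
\alpha\colon M\Rightarrow\Id,\qquad \pi\colon M(1+C),\qquad
\tell\colon C\to M1,\qquad l\colon LC,
\]
put $x=\lambda w.\,\lift(\tell\,w)\then\base\,\nil$, of type $C\to TMC$.
Consider the following two terms of type $LC$:
\begin{align*}
\Theta&=\run\,\alpha\,\bigl(\lift\,\pi\bind[\,\base\,l\bind x,\ \ret\,]\bigr),\\
\Theta'&=\run\,\alpha\,\bigl(\lift\,\pi\bind[\,\base\,\nil,\ \ret\,]\bigr).
\end{align*}
After abstracting over their free variables we may apply the abstraction
theorem to them. For a finite monoid $W$ and $l\in LW$, let $F_W(l)$ be the
value of $\Theta$ at $M=M_W$ and $C=W$, with the $\alpha$, $\pi$ and $\tell$
of Chapter~\ref{ch-order}. We show that $F$ is a reading.

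(R1) For a homomorphism $\varphi\colon W\to W'$, define a relation
$\mathcal R$ between $M_W$ and $M_{W'}$ by letting $\mathcal R(R)$ relate
$(w,a,f)$ to $(w',a',f')$ when
\[
w'=\varphi w,\qquad (a,a')\in R,\qquad
(fc,\ f'(\varphi c))\in R\ \text{ for all }c\in W .
\]
The formulas for $\ret$ and $\bind$ show that $\mathcal R$ relates the monad
operations. It relates the two transformations $\alpha$, since
$(fw,f'(\varphi w))\in R$. With the graph of $\varphi$ as the relation for
$C$, the two instances of $\pi$ and of $\tell$ are related, and $\sem{LC}$ is
the graph of $L\varphi$. The abstraction theorem for $\Theta$ is now (R1).

(R2) In $M_W$ we have $\tell\,1=\ret\,*$. The proof of~\eqref{eq-delete} used
only this equation, the laws of monads and monad morphisms, and equality of
functions on finite sets. So it is valid here, and gives (R2).

(R3) For $W=\BB$ and $l=\ret\,0$ we have
$\base\,l\bind x=\lift(\tell\,0)\then\base\,\nil$. By Lemma~\ref{lem-P} and
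the laws for $\lift$, the element $F_\BB(\ret\,0)$ is therefore the value of
$\Theta'$ at $M=M_\BB$ and $C=\BB$, with $\pi_0$ in the place of $\pi$. Define
a relation $\mathcal S$ between $M_\BB$ and $\Id$ by
\[
\mathcal S(R)\quad=\quad\{(m,b)\mid m\text{ lies in }P,\ (\ev\,m,b)\in R\}.
\]
It relates the units. Suppose that $(m,b)\in\mathcal S(R)$, and that $k$ and
$k'$ send $R$-related arguments to $\mathcal S(R')$-related results. Then
$\ev(m\bind k)=\ev(k(\ev\,m))$ is $R'$-related to $k'b$. Also $m\bind k$ lies
in $P$: either its first component is $0$, or $m=\ret\,a$ with $(a,b)\in R$
and $m\bind k=ka$. So $\mathcal S$ relates the monad operations. By
Lemma~\ref{lem-P} it relates $\alpha$ to $\id$, and $\pi_0$ to $\inr\,0$ when
the relation for $C$ is equality. By the abstraction theorem, $\Theta'$ has
the same value at these two lists of arguments. At the second list it is
\[
\run\,\id\,\bigl(\ret(\inr\,0)\bind[\,\base\,\nil,\ \ret\,]\bigr)
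\ =\ \run\,\id\,(\ret\,0)\ =\ \ret\,0 .
\]

So $L$ has a reading. By Proposition~\ref{prop-planar} its operad is planar,
contrary to the choice of $L$.
\end{proof}

\section*{Notes}

Free theorems obtained from relations between two monads were developed by
Voigtl\"ander~\cite{voigt}. The identification of $\sem T\,\mathcal E$ with a
graph follows the usual graph lemma of parametricity~\cite{pa}. Case~(a)
includes Jaskelioff's functorial transformers~\cite{jaskelioff}, and uses only
one of the laws that he imposes on hoisting.

\chapter{Two applications}
\label{ch-appl}

We return to $\Set$. The first application uses the criterion of
Theorem~\ref{thm-char}. The second uses the observation maps for monads that
do not come from operads.

\section{Multisets and the decision problem}

\begin{cor}
The finite multiset monad has no hoistable transformer.
\end{cor}
\begin{proof}
Its operad is unital and has a commutative binary operation. No linear order
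on two inputs is invariant under their exchange, so the operad is not planar.
\end{proof}

\begin{cor}
Deciding, given $V$ and $\Gamma$, whether $L_\Gamma$ has a hoistable
transformer is NP-complete.
\end{cor}
\begin{proof}
By Proposition~\ref{prop-family} and Theorem~\ref{thm-char}, this is the
problem of not-all-equal 3-satisfiability, which is
NP-complete~\cite{schaefer}.
\end{proof}

The answer does not depend on the underlying functor alone. Replacing
\texttt{p w u} by \texttt{p u w} in the program for the Condorcet monad gives
the case $\Gamma=\{(v,v,\neg v)\}$, which has a hoistable transformer.

\section{Probability and nondeterminism}

\begin{defn}
A monad $L$ \textbf{has supports} if there is a natural transformation
$\supp$ from $L$ to the covariant powerset functor with
$\supp(\ret\,a)=\{a\}$. A \textbf{Taylor operation} is an element $t\in LI$,
for a finite set $I$, subject to the following conditions:
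\begin{itemize}
\item The image of $t$ in $L1$ is $\ret\,*$.
\item For each $i\in I$ there are $f,g\colon I\to\{0,1\}$ with $f(i)\ne g(i)$
and $Lf\,t=Lg\,t$.
\end{itemize}
\end{defn}

\begin{thm}\label{thm-taylor}
A monad that has supports and a Taylor operation has no hoistable
transformer.
\end{thm}
\begin{proof}
Suppose that $T$ is such a transformer. For a finite set $A$, let $U_A$ be $A$
with a new unit adjoined, and with $a\cdot w=a$ for all $a\in A$. Let
$N_A=\Wr_{U_A}\times\Wr_{U_A}$, augmented through its first factor. Both
constructions are functorial in $A$, and $N_A1=U_A\times U_A$. For $l\in LA$
and $e_0,e_1\in TN_A1$, define elements of $TN_A1$ by
\[
\hat l=\base\,l\bind\lambda a.\,\lift(a,a),\qquad
\langle e_0,e_1\rangle=\lift(\ret\,0,\ret\,1)\bind\lambda i.\,e_i ,
\]
and put
\[
S_A(l,l')\quad=\quad\supp\,s_{N_A}\langle\hat l,\hat l'\rangle
\quad\subseteq\quad U_A\times U_A .
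\]
These sets have three properties.
\begin{enumerate}
\item They are natural in $A$ with respect to direct images, by (S1).
\item $S_A(\ret\,a,\ret\,a')=\{(a,a')\}$. Indeed, the argument of $s_{N_A}$ is
then the lift of the idempotent $(a,a')$, and (S2) applies with $l=\ret\,*$.
\item $S_A(l,l)$ is contained in the diagonal. Indeed,
$\langle\hat l,\hat l\rangle=\hat l$ comes from $T\Wr_{U_A}1$ along the
diagonal $\Wr_{U_A}\to N_A$, and (S1) applies.
\end{enumerate}
Let $t\in LI$ be a Taylor operation, and put
$S=S_{I+I}(L\inl\,t,\ L\inr\,t)$. Mapping $I+I$ to $1+1$ and using properties
1 and~2, we see that $S$ is nonempty and consists of pairs
$(\inl\,i,\inr\,j)$. Choose one. Applying $[\id,\id]\colon I+I\to I$ and
property~3 gives $i=j$. Now take $f$ and $g$ for this $i$, and apply $[f,g]$.
Since $Lf\,t=Lg\,t$, property~3 gives $f(i)=g(i)$, a contradiction.
\end{proof}

\begin{cor}
The distribution, subdistribution, powerset, finite powerset and nonempty
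powerset monads have no hoistable transformer. In particular they have no
functorial transformer in the sense of~\cite{jm}.
\end{cor}
\begin{proof}
They have the usual supports. A commutative idempotent binary operation is a
Taylor operation, and we may take $\frac12x+\frac12y$ or $\{x,y\}$.
\end{proof}

\section*{Notes}

Taylor operations originate in~\cite{taylor}. The last paragraph of the proof
of Theorem~\ref{thm-taylor} again follows the pattern of Plotkin's
argument~\cite{vw,zm}.

\chapter{Conclusions and future work}
\label{ch-concl}

\section{Conclusions}

A monad can be a first-order data type and still have no transformer of the
usual kind. For unital operads, a hoistable transformer selects an order of
evaluation for the arguments of every operation, and this order cannot change
when an argument is deleted. The Condorcet monad admits no such choice. Over
$\Set$, every such choice is realized by a transformer.

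\section{Directions for further research}

\subsection{Transformers without hoist and base}

Theorem~\ref{thm-prog} leaves out types of mixed variance that provide neither
$\hoist$ nor $\base$. It also leaves out types that quantify over higher kinds
and have no $\hoist$. In the first case the equations of $L$ need not hold in
$TM$. In the second we have no uniform way to observe $TM$. Our proof needs
both.

\subsection{Other algebraic theories}

We have two obstructions, non-planarity and Taylor operations, but an exact
criterion only for unital operads. It would be interesting to know whether
the existence of maps $s_N$ as in Proposition~\ref{prop-obs}, for the
coproduct transformer $M\mapsto L+M$, characterizes the finitary monads that
have a hoistable transformer.

\begin{thebibliography}{99}
\bibitem{pudlak} P.~Pudl\'ak.
Is there a monad that doesn't have a corresponding monad transformer
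(except IO)? Question on Stack Overflow.
\end{thebibliography}

\end{document}
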